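\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}

\title{Rational Isolated $j$-invariants of Prime-Power Level from a Single Galois Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\ell$ range over the primes and $n$ over the positive integers. Bourdon and Ejder showed that exactly 15 rational $j$-invariants come from isolated points on the curves $X_1(\ell^n)$, and exactly 19 from the curves $X_0(\ell^n)$. Their proof runs an algorithm over the known $\ell$-adic images of Galois and then treats the unclassified images separately. We prove both theorems by estimating one Galois orbit in the Tate module. The argument needs no list of images, no results on non-split Cartan subgroups, and no new machine computation.
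\end{abstract}

\maketitle

\section{Introduction}
A closed point on a curve over a number field is \textbf{isolated} if, as a divisor, it varies neither in a pencil nor along a positive rank abelian subvariety of the Jacobian (see Section~\ref{sec:isolated}). The notion is due to Bourdon, Ejder, Liu, Odumodu, and Viray \cite{BELOV}, who began the study of the $j$-invariants of isolated points on $X_1(N)$. For rational $j$-invariants and level $\ell^n$, Ejder \cite{Ejder} treated the primes $\ell>7$, and Bourdon and Ejder finished the classification. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Bourdon, Ejder \cite{BE}]\label{X1Thm}
A number $j\in\Q$ is the $j$-invariant of an isolated point on some $X_1(\ell^n)$, with $\ell$ prime and $n\geq 1$, if and only if $j$ is a CM $j$-invariant, $-7\cdot 11^3$, or $-7\cdot 137^3\cdot 2083^3$. The two non-CM values occur for $\ell=37$ and for no other prime.
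\end{theorem}

The proof in \cite{BE} starts from the classification of $\ell$-adic images by Rouse and Zureick-Brown \cite{RZB} and by Rouse, Sutherland, and Zureick-Brown \cite{RSZB}. An algorithm from \cite{Algorithm} is run on each known image, of which there are more than 1300. The non-split Cartan case is handled with theorems of Furio \cite{Furio} and Smith \cite{Smith}, and a remaining group of level 49 by further computation. Since then the non-split Cartan results have been sharpened \cite{BFL} and the 7-adic classification has been completed \cite{FL,AZB,Nguyen}. The latter would remove the last step at the price of deeper input, but the search through the list would remain. Calger's extension to intermediate modular curves \cite{Calger} also rests on \cite{RSZB,Furio}.

Our argument proves the companion result for $X_0(\ell^n)$ at the same time.

\begin{theorem}[Bourdon, Ejder \cite{BE}]\label{X0Thm}
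A number $j\in\Q$ is the $j$-invariant of an isolated point on some $X_0(\ell^n)$ if and only if it is a CM $j$-invariant or appears in the following table. Each entry comes from an isolated rational point on $X_0(\ell)$.
\[
\begin{array}{c|c}
\ell & j\\ \hline
11 & -11\cdot 131^3,\quad -11^2\\
17 & -17^2\cdot 101^3/2,\quad -17\cdot 373^3/2^{17}\\
37 & -7\cdot 11^3,\quad -7\cdot 137^3\cdot 2083^3
\end{array}
\]
\end{theorem}

We never determine the image of Galois. The genus of these curves is at most one twelfth of the degree of the $j$-map, so a point whose conjugates fill more than one twelfth of a fiber is not isolated. Crude information about a single orbit is therefore enough. When $E[\ell]$ is irreducible, inertia at $\ell$ supplies it, apart from one split Cartan configuration. This covers at once all the cases left open in \cite{RSZB}. When $E$ has a rational $\ell$-isogeny, we quote \cite{Greenberg,GRSS} for $\ell\geq 5$ and argue directly with $2\times 2$ matrices for $\ell=2,3$. The Diophantine results we assume are collected in Theorem~\ref{Inputs}. Some such input is unavoidable, since for large $\ell$ a rational isogeny or a split Cartan image would produce an isolated point.

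Several of the tools are borrowed. Lowering the level along a full fiber and then applying Riemann--Roch is the method of \cite{BELOV,Ejder,BE}. Lemma~\ref{SupersingularLemma} is a coarse form of the ramification estimates of Lozano-Robledo \cite{LR16} and Smith \cite{Smith}, an approach that Ejder \cite{Ejder} brought to this problem. The congruence filtration goes back to Serre \cite[Chapter IV]{Serre68} and is applied to Cartan normalizers in \cite{Furio}. The appeal to $X_0^+(\ell^4)$ follows the case $\ell=7$ in \cite{Vukorepa,BE}. For decomposing under elements of order prime to $\ell$, and for finding scalars in the image, compare Greenberg \cite{Greenberg} and Lombardo and Tronto \cite{LT}.

\subsection{Outline}
Section 2 reduces the problem to showing that an orbit is large. Section 3 does this when the mod $\ell$ representation is irreducible, and Section 4 when it is reducible. The two theorems are deduced in Sections 5 and 6.

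\subsection{Code}
No code is needed for the arguments below. Some of the quoted results were obtained with computer assistance, notably \cite{BPR}, \cite{GRSS}, and the fact that two particular points on $X_1(37)$ are isolated. These three are also inputs to \cite{BE}, either directly or through \cite{RSZB}.

\section{Background}
\subsection{Conventions}
Until the end of Section 4, $E/\Q$ is a non-CM elliptic curve, $\ell$ is a prime, $T$ is the $\ell$-adic Tate module of $E$, and $V=T\otimes\Q_\ell$. Let $G\leq\Aut(T)$ be generated by $-1$ and the image of $\Gal_\Q$, so that $\det G=\Z_\ell^\times$. We fix a vector $v\in T\setminus\ell T$. A bar denotes reduction modulo $\ell$.

A lattice $L\subset V$ is \textbf{within distance $d$} of $T$ if some multiple of it lies between $\ell^dT$ and $T$. Unless $L$ is given by a basis, we scale it so that $v\in L\setminus\ell L$; it then still contains $\ell^dT$. Galois-stable lattices are Tate modules of curves isogenous to $E$, and distance exactly $d$ corresponds to a cyclic isogeny of degree $\ell^d$. We will often use that a group is not the union of two proper subgroups.

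\subsection{Galois Representations}
For a closed subgroup $H\leq\Aut(L)$ and $m\geq 1$, put
\[
H_m=H\cap(1+\ell^m\End L),\qquad \h_m=\{\bar A: 1+\ell^mA\in H_m\}\subseteq\End\bar L.
\]
When $H=G$ we write $G_m$ and $\g_m$, with $L=T$ unless another lattice has been chosen. The following facts come from expanding products.
\begin{enumerate}[label=(F\arabic*)]
\item Each $\h_m$ is a subspace stable under conjugation by $H$, and $[\h_m,\h_n]\subseteq\h_{m+n}$.
\item If $\ell^m>2$, then $\h_m\subseteq\h_{m+1}$. If $\ell=2$, the nilpotent elements of $\h_1$ lie in $\h_2$.
\item A line $W\subset\bar L$ is preserved by $\h_m$ if and only if $H_m$ preserves one, or equivalently every, cyclic subgroup of $L/\ell^{m+1}L$ lifting $W$.
\end{enumerate}

\begin{lemma}\label{LiftLemma}
Let $H_*=H_1$ if $\ell$ is odd and $H_*=H_2$ if $\ell=2$. If $H_*v$ meets every class of $v+\ell^mL$ modulo $\ell^{m+1}L$, then $H_*v\supseteq v+\ell^mL$. In particular, this holds if $\ell^m>2$ and $\h_m\bar v=\bar L$.
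\end{lemma}
\begin{proof}
For $h\in H_*$ we have $h^\ell v-v=(1+h+\dots+h^{\ell-1})(hv-v)$, and the first factor is $\ell$ modulo $\ell^2$. So the hypothesis passes from $m$ to $m+1$. It also passes from $v$ to every point of the closed set $H_*v$, and successive approximation gives the claim.
\end{proof}

\begin{lemma}\label{TwoLemma}
Let $\ell=2$ and $-1\in H$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\h_1$ has no nonzero nilpotent element, then every $h\in H_1$ with $\det h\equiv 1\pmod 4$ lies in $\pm H_2$.
\item If $N\in\h_m$ is nonzero and nilpotent, and $\h_n$ does not preserve $\ker N$, then $1\in\h_{m+n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), write $h=1+2A$. Then $\tr\bar A=0$, so $\bar A$ or $\bar A+1$ is nilpotent, and both lie in $\h_1$. In (b), take $N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}a&b\\1&d\end{smallmatrix}\right)\in\h_n$. Both $N$ and $[N,B]=1+(a+d)N$ lie in $\h_{m+n}$.
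\end{proof}

\subsection{Modular Curves $X_1(\ell^n)$ and $X_0(\ell^n)$}
Let $P_n\in E[\ell^n]$ be the image of $v$, and consider the closed points
\[
x_n=[E,P_n]\in X_1(\ell^n),\qquad y_n=[E,\langle P_n\rangle]\in X_0(\ell^n).
\]
Every closed point above $j(E)$ has this form for some $v$. Since $\Aut(E)=\{\pm1\}$, the geometric points of $x_n$ correspond to the elements of $GP_n$ up to sign, and those of $y_n$ to the subgroups they generate. Define the \textbf{density} $\delta(v)$ to be the measure of $Gv$ divided by that of $T\setminus\ell T$. Then $x_n$ and $y_n$ have degree at least $\delta(v)\mu$, where $\mu$ is the degree of the $j$-map on the curve in question.

A modular curve with $c$ cusps has genus at most $1+\mu/12-c/2$. For $\ell\geq5$ the genus of $X_1(\ell)$ is $(\ell-5)(\ell-7)/24$. We also need the following quotients by diamond operators, whose genera come from the Riemann--Hurwitz formula (see \cite{JK}).
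\begin{equation}\label{Genera}
\begin{array}{c|cccccc}
(M,a)&(13,5)&(16,9)&(17,4)&(25,6)&(27,10)&(32,9)\\ \hline
\text{genus of }X_1(M)/\langle a\rangle&0&0&1&0&1&1
\end{array}
\end{equation}

\subsection{Isolated Points}\label{sec:isolated}
A closed point $x$ on a curve is \textbf{$\PP^1$-parameterized} if $h^0(x)\geq2$; for brevity we say that $x$ \textbf{moves}. It is \textbf{AV-parameterized} if $[x]+A$ consists of effective classes for some positive rank abelian subvariety $A$ of the Jacobian. It is \textbf{isolated} if neither holds. If there are only finitely many points of degree $\deg(x)$, then $x$ is isolated \cite[Theorem 4.2]{BELOV}.

By Riemann--Roch, a point moves if its degree exceeds the genus. It also moves if it is the pullback, as a divisor, of a point that moves.

\begin{lemma}\label{Criterion}
All $x_n$ and $y_n$ move in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
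\item $\delta(v)>1/12$, or $\ell=2$ and $\delta(v)=1/12$;
\item $Gv\supseteq v+qL$ for a lattice $L$ within distance $d$ of $T$, where $q$ is a power of $\ell$ and $(q,d)$ is $(8,2)$, $(9,1)$, or $(5,1)$.
\end{enumerate}
Moreover, if $Gv\supseteq v+\ell T$, then $x_n$ moves whenever $x_1$ does, and $y_n$ moves whenever $y_1$ does.
\end{lemma}
\begin{proof}
All our curves have at least two cusps, and for $\ell=2$ those of positive genus have at least three. So in case (a) the degree exceeds the genus.

In case (b), $Gv$ is stable under multiplication by $1+q\Z_\ell$ and translation by $q\ell^dT$. Put $M=\min(\ell^n,q\ell^d)$. The natural maps are unramified above $j(E)$, so $x_n$ and $y_n$ are the pullbacks of their images on $X_1(M)/\langle1+q\rangle$ and $X_0(M)$. These curves have genus 0 unless $M=27$ or $32$. In those two cases they have genus 1, and the images have degree at least 2 by Theorem~\ref{Inputs}(a) below. Similarly, if $Gv\supseteq v+\ell T$, then $x_n$ and $y_n$ are the pullbacks of $x_1$ and $y_1$.
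\end{proof}

\subsection{Prior work on rational points}
We will use the following known results.

\begin{theorem}\label{Inputs}
Let $E/\Q$ be a non-CM elliptic curve.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The curve $E$ has no rational cyclic isogeny of degree $27$, $32$, or $125$. If it has a rational $\ell$-isogeny, then $\ell\in\{2,3,5,7,13\}$ or $(\ell,j(E))$ is in the table of Theorem~\ref{X0Thm}. The entries of that table come from points of $X_0(\ell)(\Q)$, which is finite for $\ell=11,17,37$.
\item For odd $\ell$, the group $\Gal_\Q$ preserves no unordered pair of complementary cyclic subgroups of $E[\ell^2]$. The same holds for $E[\ell]$ if $\ell\geq11$ and $\ell\neq13$.
\item There is no non-cuspidal point of degree $1$ on $X_1(11)$ or $X_1(13)$, of degree at most $2$ on $X_1(17)$, or of degree $1$ or $3$ on $X_1(27)$. Every $\Q(i)$-rational point of $X_1(16)$ is a cusp.
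\item If $\kappa\in\Q(i)$ and $\kappa(1-\kappa^2)$ is a square in $\Q(i)$, then $\kappa\in\{0,\pm1,\pm i\}$.
\item Suppose $E$ has a rational $\ell$-isogeny with $\ell\geq5$. Then $[\Aut(T):G]$ is prime to $\ell$, unless $\ell=5$ and a curve isogenous to $E$ over $\Q$ has two independent rational $5$-isogenies. For that curve, the corresponding index is not divisible by $25$.
\end{enumerate}
\end{theorem}

Part (a) is contained in the classification of rational isogenies \cite{Mazur78,Kenku}; see \cite[Table 4]{LR13}. Part (b) follows from the determination of the rational points of $X_0^+(\ell^4)$ and $X_0^+(\ell^2)$ in \cite[Theorem 1.1]{BPR} and, for small primes, \cite{Momose86,MS}; see the summary in \cite[\S1]{BPR}. The four statements in (c) are in \cite{Mazur77}, \cite{Kamienny}, \cite{Momose84} (see also \cite{Cubic}), and \cite{Najman}, respectively. Part (d) is classical. By Fermat, $y^2=x-x^3$ has rank 0 over $\Q$, and hence over $\Q(i)$ because it is its own twist by $-1$. It has eight points over $\F_5$, and the listed values of $\kappa$ already give eight points. Part (e) is due to Greenberg \cite{Greenberg} for $\ell\neq7$, and to Greenberg, Rubin, Silverberg, and Stoll \cite{GRSS} for $\ell=7$.

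\section{Irreducible mod $\ell$ image}
We begin with two lemmas on inertia at $\ell$, neither of which assumes irreducibility. Fix a valuation $\ord$ on $\overline\Q$ with $\ord(\ell)=1$. If $E$ has potentially supersingular reduction at $\ell$, every $Q\in E[\ell^\infty]$ lies in the formal group of a model with good reduction. Let $\nu(Q)>0$ be the valuation of its formal parameter $z(Q)$, which does not depend on the model. Let $\nu_0$ be the minimum of $\nu$ on $E[\ell]$.

\begin{lemma}\label{SupersingularLemma}
Suppose $E$ has potentially supersingular reduction at $\ell$. Put $e=24$ if $\ell=2$ and $e=12$ otherwise. If $\nu(P_1)<\ell^2\nu_0$, then
\[
\delta(v)\geq\frac{2}{e(\ell^2-1)\nu(P_1)}.
\]
In particular, $\delta(v)\geq2/e$ whenever $\langle P_1\rangle$ is not Galois-stable.
\end{lemma}
\begin{proof}
By Weierstrass preparation, $[\ell](z)$ is a unit times $\prod_{R\in E[\ell]}(z-z(R))$. Hence
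\[
\sum_{0\neq R\in E[\ell]}\nu(R)=1\qquad\text{and}\qquad\nu(\ell Q)\geq\ell^2\min(\nu(Q),\nu_0).
\]
By induction, $\nu(P_n)\leq\ell^{2-2n}\nu(P_1)$. On the other hand, $P_n$ becomes rational on a quadratic twist of $E$ over the residue field $\Q(x_n)$. That twist has good reduction after a local extension of ramification index at most $e$ \cite[\S5.6]{Serre72}, so $\nu(P_n)\geq1/(e\deg x_n)$. The inequality follows, since $\delta(v)$ is the limit of $2\deg(x_n)/(\ell^{2n}-\ell^{2n-2})$.

The points with $\nu>\nu_0$ form a proper subgroup of $E[\ell]$. If $\langle P_1\rangle$ is not stable, we may therefore replace $v$ by a conjugate with $\nu(P_1)=\nu_0\leq1/(\ell^2-1)$.
\end{proof}

\begin{lemma}\label{OrdinaryLemma}
Suppose $E$ has potentially ordinary or potentially multiplicative reduction at $\ell$. If $\ell=2$, then $\g_2$ contains a matrix of rank one. If $\ell$ is odd, then in some basis of $T$ the group $G$ contains $\gamma=\operatorname{diag}(a,1)$, where $\bar a$ has order $s\geq\max(2,(\ell-1)/3)$, and $\g_1$ contains $\pi=\operatorname{diag}(1,0)$.
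\end{lemma}
\begin{proof}
Inertia acts triangularly on $T$ with diagonal characters $\chi\eta^{-1}$ and $\eta$, where $\chi$ is cyclotomic and $\eta$ becomes trivial over a field of semistable reduction. If $\ell\geq5$, the order of $\eta$ divides 4 or 6 \cite[\S5.6]{Serre72}. If $\ell\leq3$, it divides 2, since $\Z_\ell$ has only two roots of unity. So $\eta^2$ has order $r\leq3$, with $r=1$ for $\ell=2$ and $2r\mid\ell-1$ for odd $\ell$. The group $\chi(\ker\eta^2)$ contains all $r$th powers in $\Z_\ell^\times$, and $-1\in G$. Hence for every $r$th power $a$ there is a $\gamma\in G$ with eigenvalues $a$ and 1.

For odd $\ell$, let $a$ topologically generate the $r$th powers. Then $s=(\ell-1)/r\geq2$, so $\gamma$ is diagonalizable on $T$, and $G$ contains $\operatorname{diag}(1+\ell,1)$. For $\ell=2$, take $a=5$ and write $\gamma=1+A$. Then $A^2=4A$, so $\gamma$ topologically generates $1+\Z_2A$. As $A$ has rank one and trace 4, a multiple of it gives a rank one element of $\g_2$.
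\end{proof}

\begin{theorem}\label{IrredThm}
If $E[\ell]$ is irreducible, then all $x_n$ and $y_n$ move.
\end{theorem}
\begin{proof}
In the potentially supersingular case, combine Lemmas~\ref{SupersingularLemma} and~\ref{Criterion}(a). Otherwise Lemma~\ref{OrdinaryLemma} applies.

Let $\ell=2$. An element of order 3 in $\bar G$ gives three rank one matrices in $\g_2$ with distinct kernels and distinct images. Two of them do not kill $\bar v$, so $\g_2\bar v=\bar T$. Lemmas~\ref{LiftLemma} and~\ref{Criterion}(b) finish this case.

Let $\ell$ be odd. Write $A$ and $B$ for the image and kernel of $\pi$, and note that every other line has $s$ images under the powers of $\gamma$. By irreducibility, the orbit $\Omega=G\bar v$ meets at least two lines.
\begin{itemize}
\item \emph{The orbit meets at least three lines.} Choose a conjugate $(\gamma',\pi',A',B')$ of $(\gamma,\pi,A,B)$ with $A'\neq A$, and replace $v$ by a conjugate with $\bar v\notin B\cup B'$. Then $\pi\bar v$ and $\pi'\bar v$ span $\bar T$. So $Gv\supseteq v+\ell T$ by Lemma~\ref{LiftLemma}, and it suffices to treat $x_1$ and $y_1$. We may assume $\ell\geq5$, as the genus is 0 otherwise.

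The $s$ images of $\bar v$ under the powers of $\gamma'$ lie on $\bar v+A'$. They are thus distinct modulo $A$, and at most one lies in $B$. Applying powers of $\gamma$, which preserve classes modulo $A$, we get $\#\Omega>s(s-1)$. Also $\Omega$ meets a line other than $A$ and $B$. Therefore
\[
\deg(x_1)>\frac{(\ell-1)(\ell-4)}{18}\geq\frac{(\ell-5)(\ell-7)}{24},\qquad\deg(y_1)\geq s>\frac{\ell+1}{12},
\]
and both degrees exceed the genus.

\item \emph{The orbit meets exactly two lines.} Then $\#\bar G$ is prime to $\ell$, and $\ell\in\{3,5,7,13\}$ by Theorem~\ref{Inputs}(b). The average of the $\bar G$-conjugates of $\pi$ has trace 1 and commutes with $\bar G$. It preserves the eigenline $A$ of $\bar\gamma$, so it is scalar by irreducibility. Thus $1\in\g_1$.

Suppose $\g_1$ preserves $\langle\bar v\rangle$. The lifts of this line modulo $\ell^2$ form an affine line over $\F_\ell$. By (F3), the stabilizer of $\langle\bar v\rangle$ acts on it through a group of affine maps of order prime to $\ell$, so it has a fixed point. This lift and its one other conjugate contradict Theorem~\ref{Inputs}(b).

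Hence $\g_1\bar v=\bar T$, and again it suffices to treat $x_1$ and $y_1$. The only curve of positive genus is $X_1(13)$, of genus 2. There $s\geq4$, so the two lines are $A$ and $B$, and $\deg(x_1)=\#(\Omega\cap A)\geq4$.\qedhere
\end{itemize}
\end{proof}

\section{Mod $\ell$ image in a Borel subgroup}
In this section $E$ has a rational $\ell$-isogeny. Suppose there are only two $G$-stable lattices up to scaling. Then in one of them the line $\langle\bar v\rangle$ is not stable: if it is stable in $\bar T$, take $\Z_\ell v+\ell T$, whose only stable line is the image of $\ell T$. We call this lattice \textbf{adapted} to $v$.

\subsection{Primes $\ell\geq5$}
\begin{proposition}\label{LargeProp}
Let $\ell\geq5$. All $x_n$ move unless $\ell=37$, and all $y_n$ move unless $\ell\in\{11,17,37\}$.
\end{proposition}
\begin{proof}
In the exceptional case of Theorem~\ref{Inputs}(e), let $L$ be the Tate module of the curve with two 5-isogenies. It is within distance 1 of $T$, since there is no rational cyclic 125-isogeny. The diagonal group has index 30 in $\operatorname{GL}_2(\F_5)$, so $G\supseteq1+5\End L$. In every other case $G\supseteq1+\ell\End T$ and $\ell\mid\#\bar G$. Thus Lemma~\ref{Criterion} settles $\ell=5$ and reduces the other primes to $n=1$.

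The curves $X_0(7)$, $X_0(13)$, and $X_1(7)$ have genus 0. By Theorem~\ref{Inputs}(a), it remains to consider $x_1$ for $\ell=11,13,17$, where the genus is $1,2,5$. If $\langle\bar v\rangle$ is not stable, then $\deg(x_1)\geq\ell$. If it is stable, then $G\bar v=\Phi\bar v$ for a subgroup $\Phi\leq\F_\ell^\times$ of order $2\deg(x_1)$. By Theorem~\ref{Inputs}(c), the degree exceeds the genus unless $(\ell,\deg x_1)$ is $(13,2)$ or $(17,4)$. In these cases $\Phi$ contains the square roots of $-1$. So $x_1$ is the pullback of a point of degree 1 on $X_1(13)/\langle5\rangle$ or of degree 2 on $X_1(17)/\langle4\rangle$, and these points move by \eqref{Genera}.
\end{proof}

\subsection{The prime $\ell=3$}
\begin{proposition}\label{ThreeProp}
If $\ell=3$, then all $x_n$ and $y_n$ move.
\end{proposition}
\begin{proof}
By Lemma~\ref{Criterion}(b), we need a lattice $L$ within distance 1 of $T$ with $Gv\supseteq v+9L$. Every stable lattice has a basis $e_1,e_2$ of eigenvectors for complex conjugation $\tau$. Up to scaling these lattices therefore form a chain, which has two or three members by Theorem~\ref{Inputs}(a).

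Since $\bar G$ is triangular, $G=\langle-1,\tau\rangle S$ with $S$ a normal pro-3 subgroup. Conjugation by $\tau$ is an involution of $\{g\in S:\det g=4\}$. This set has odd size modulo each power of 3, so it contains a fixed point $t$. Then $t$ is diagonal, and the reduction $D$ of $(t-1)/3$ is a diagonal element of $\g_1$ of trace 1.
\begin{itemize}
\item \emph{Three lattices.} Let $L$ be the middle one, so that $S=G_1$. Then $\g_1$ preserves no line. Indeed, by (F3), a preserved coordinate axis would give a fourth stable lattice. For any other preserved line, a lift modulo 9 and its image under $\tau$ would contradict Theorem~\ref{Inputs}(b). Being $\tau$-stable, $\g_1$ therefore contains an invertible antidiagonal matrix $U$.

By Lemma~\ref{LiftLemma}, we may assume that $\g_1\bar v$ is a line $W\neq\langle\bar v\rangle$. If $\bar v$ were on neither axis, then $W=\langle U\bar v\rangle$ would be the fourth line $\langle\tau\bar v\rangle$, and $D\bar v\in W$ would force $\tr D=0$. So we may assume $\bar v\in\langle\bar e_2\rangle$ and $W=\langle\bar e_1\rangle$.

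Let $L'$ be the stable lattice $\langle e_1/3,e_2\rangle$. Then $Se_2\subseteq e_2+9L'$. The size of $Se_2$ modulo $27L'$ divides 9 and is the degree of a point on $X_1(27)$, so it equals 9 by Theorem~\ref{Inputs}(c). Since $\bar e_1\in\g_2\bar e_2$, the orbit also fills $e_2+9L'$ modulo $27L$. Lemma~\ref{LiftLemma} now gives $Se_2=e_2+9L'$. This set contains a unit multiple of $v$, so $Gv\supseteq v+9L$.

\item \emph{Two lattices.} Let $L$ be adapted to $v$, with stable line $\langle\bar e_1\rangle$. We show that $\g_2$ contains $N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and an invertible upper triangular matrix. Then $\g_2\bar v=\bar L$, and Lemma~\ref{LiftLemma} applies.

Suppose $\g_2$ consists of scalars. Then so does $\g_1$, and $G$ has at most $12\cdot3\cdot3$ elements modulo 27. As $\tau$ or $-\tau$ fixes $e_2$, its orbit contains at most 54 of the 648 vectors of order 27. For the curve with Tate module $L$, this gives $\delta(e_2)\leq1/12$, which contradicts Lemma~\ref{SupersingularLemma} in the potentially supersingular case. In the other cases, Lemma~\ref{OrdinaryLemma} contradicts $\g_1$ being scalar. So $\g_2$ is nonzero modulo scalars, and the 3-group $\bar S=\langle1+N\rangle$ fixes a nonzero class in it. That class must be $\pm N$, and conjugating by $\tau$ shows that $N\in\g_2$.

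If $D$ is scalar, it is the required invertible matrix. Otherwise the ratio $\rho$ of the diagonal entries of $t$ has $\ord(\rho-1)=1$. Elements of $S$ have the form $u=\left(\begin{smallmatrix}a&b\\3c&d\end{smallmatrix}\right)$ with $a\equiv d\equiv1\pmod3$. Here $\bar b$ and $\bar c$ are homomorphisms, and both are nonzero because there is no third lattice. Choose $u$ with $b$ and $c$ units, and put $u'=tut^{-1}$. Then
\[
uu'-u'u=\begin{pmatrix}3bc(\rho^{-1}-\rho)&b(\rho-1)(a-d)\\3c(1-\rho^{-1})(a-d)&3bc(\rho-\rho^{-1})\end{pmatrix}=9A,
\]
with $\bar A$ invertible and upper triangular. The element $uu'(u'u)^{-1}=1+9A(u'u)^{-1}$ gives the required matrix in $\g_2$.\qedhere
\end{itemize}
\end{proof}

\subsection{The prime $\ell=2$}
Let $E_\lambda$ be the curve $y^2=x(x-1)(x-\lambda)$ over a number field $F\ni i$, and let $\kappa^2=\lambda$. Its quotient by $(0,0)$ is $y^2=x(x+(1+\kappa)^2)(x+(1-\kappa)^2)$. This is a twist of $E_{\lambda'}$, where
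\begin{equation}\label{Landen}
\lambda'=\Big(\frac{1-\kappa}{1+\kappa}\Big)^2,\qquad1-\lambda'=\frac{4\kappa}{(1+\kappa)^2}.
\end{equation}
Thus the cyclic subgroups of order 4 through $(0,0)$ have field of definition $F(\sqrt\lambda)$. By symmetry, $F(\sqrt\lambda,\sqrt{1-\lambda})$ is the smallest extension over which Galois acts on $E_\lambda[4]$ by $\pm1$. Repeating the step on $E_{\lambda'}$ shows that the cyclic subgroups of order 8 through $(0,0)$ have field of definition $F(\lambda^{1/4})$. From now on, $k=\Q(i)$.

\begin{proposition}\label{TwoPropA}
Let $\ell=2$, and suppose $\Gal_k$ preserves a lattice $L$ and acts trivially on $\bar L$. Then all $x_n$ and $y_n$ move.
\end{proposition}
\begin{proof}
Let $H\leq G$ be generated by $-1$ and the image of $\Gal_k$. If possible, choose $L$ with $H=\pm H_2$.

We claim that $\h_2$ preserves no line. Suppose it does. The curve with Tate module $L$ is a twist of some $E_\lambda/k$ in which that line corresponds to $(0,0)$. By (F3), $\lambda^{1/4}\in k(\sqrt\lambda,\sqrt{1-\lambda})$. Kummer theory then gives $\lambda=\kappa^2$ with $\kappa\in k$, where $\kappa$ or $\kappa(1-\kappa^2)$ is a square. If $\kappa$ is a square, then \eqref{Landen} exhibits a lattice with $H=\pm H_2$, so $1-\lambda$ is a square by our choice of $L$. In either case $\kappa(1-\kappa^2)$ is a square. By Theorem~\ref{Inputs}(d), $\lambda=-1$ and $E$ has CM. This proves the claim.

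By the claim and (F3), $L$ is within distance 2 of $T$. So by Lemma~\ref{Criterion}(b) it suffices to prove $Hv\supseteq v+8L$.
\begin{itemize}
\item Suppose $H\neq\pm H_2$. Lemma~\ref{TwoLemma}(a) gives a nonzero nilpotent element of $\h_1$, and then Lemma~\ref{TwoLemma}(b) gives $1\in\h_3$. Since $\h_2$ does not preserve $\langle\bar v\rangle$, we get $\h_3\bar v=\bar L$, and Lemma~\ref{LiftLemma} applies.

\item Suppose $H=\pm H_2$. The map $h\mapsto(hv-v)/4$ is a homomorphism $H_2\to L/4L$. By the claim, its image contains the class of some $w$ with $L=\langle v,w\rangle$. If $w$ generated the image, then $H$ would preserve $L'=\langle v,w/4\rangle$ and fix $\pm v$ modulo $16L'$. This would give a non-cuspidal point of $X_1(16)(k)$, contrary to Theorem~\ref{Inputs}(c). So the image contains $2L/4L$, and Lemma~\ref{LiftLemma} applies with $m=3$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{TwoPropB}
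If $\ell=2$, then all $x_n$ and $y_n$ move.
\end{proposition}
\begin{proof}
Write $E$ as $y^2=x(x^2+ax+b)$, and let $E'$ be its quotient by $(0,0)$. The 2-division fields of $E$ and $E'$ are $\Q(\sqrt{a^2-4b})$ and $\Q(\sqrt b)$. By Proposition~\ref{TwoPropA} we may assume that neither lies in $k$. In particular, there are only two stable lattices up to scaling.
\begin{itemize}
\item \emph{The two fields differ.} Let $L$ be adapted to $v$, so that $\bar G=\{1,1+N\}$ with $N$ nilpotent and $N\bar v\neq0$. By Lemmas~\ref{LiftLemma} and~\ref{Criterion}(b), it suffices to show that $1\in\g_3$ and that $\g_2$ does not preserve $\langle\bar v\rangle$.

Choose $g\in G$ with $\bar g=1+N$ and $\det g\equiv\pm3\pmod8$. Its trace is even, and by Cayley--Hamilton one of $\pm g^2$ is congruent to $5\pm(\tr g)g$ modulo 8. According as $\ord(\tr g)$ is 1, 2, or larger, we get $N\in\g_1$, $N\in\g_2$, or $1\in\g_2$. Since the two fields differ, $G_1$ acts nontrivially on the 2-torsion of the other curve, which means that $\g_1$ does not preserve $\ker N$. So $1\in\g_3$ in all cases, by Lemma~\ref{TwoLemma}(b) and (F2).

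Suppose $\g_2$ preserves $\langle\bar v\rangle$. Then it preserves the conjugate line too, so neither $\g_2$ nor $\g_1$ has a nonzero nilpotent element. Let $F$ be the quadratic extension of $k$ cut out by $\bar L$. By Lemma~\ref{TwoLemma}(a), $\Gal_F$ acts through $\pm G_2$. The curve with Tate module $L$ has 2-torsion abscissas $\theta_1,\theta_2,\theta_3$, where $\theta_1$ corresponds to $\bar v$ and $\theta_3\in\Q$. Its Legendre parameter $\lambda=(\theta_3-\theta_1)/(\theta_2-\theta_1)$ has conjugate $1-\lambda$ over $k$, and by (F3) we have $\lambda=z^4$ with $z\in F$.

Let $\sigma$ and $p$ be the trace and norm of $z$ to $k$, and put $r=p-\sigma^2$. The relation $\tr_{F/k}(z^4)=1$ becomes $\sigma^4+1=2r^2$, and $\sigma r\neq0$ because $2$ and $\pm i$ are not squares in $k$. For $\kappa=(\sigma/r)^2$ we find
\[
1-\kappa^2=\Big(\frac{1-\sigma^4}{2r^2}\Big)^2.
\]
Theorem~\ref{Inputs}(d) forces $\kappa=\pm1$. Hence $\sigma^4=r^2=1$, and $p=\pm2$ since $p\neq0$. Then $\lambda(1-\lambda)=p^4=16$, and $j(E_\lambda)=256(1-16)^3/16^2=-15^3$ is a CM $j$-invariant. This is a contradiction.

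\item \emph{Both fields equal $\Q(\sqrt2)$.} Then $a^2-4b$ and $4b$ have odd valuation and their sum is a square, so their valuations are equal. It follows that $j(E)=256(a^2-3b)^3/(b^2(a^2-4b))$ has valuation 6, and $E$ is potentially supersingular. On a model with good reduction, $\ord(c_4)=2$ and $c_4\equiv a_1^4\pmod8$, so $\ord(a_1)=1/2$. The Newton polygon of
\[
[2](z)=2z-a_1z^2-2a_2z^3+(\text{unit})z^4+\cdots
\]
shows that $\nu$ takes the values $\frac12,\frac14,\frac14$ on the points of order 2. Lemma~\ref{SupersingularLemma} gives $\delta(v)\geq1/18$. As $G$ is a pro-2 group, $3\delta(v)$ is a power of 2. So $\delta(v)\geq1/12$, and Lemma~\ref{Criterion}(a) applies.

\item \emph{The fields are equal, but not to $\Q(\sqrt2)$.} Then they do not lie in the real subfield of $\Q(\mu_{2^\infty})$, so some $u\in G$ of determinant $-1$ is nontrivial on both $E[2]$ and $E'[2]$. In a suitable basis $u=\left(\begin{smallmatrix}u_1&u_2\\2u_3&u_4\end{smallmatrix}\right)$ with all $u_m$ odd. Thus $u_1u_4\equiv1\pmod4$, and $\tr u=2t$ with $t$ odd. Put $\varpi=u-t$ and $D=\varpi^2=t^2+1\equiv2\pmod8$. Then $\OO=\Z_2[\varpi]$ is a discrete valuation ring with uniformizer $\varpi$. Identify $V$ with its fraction field so that $v=1$. The two stable lattices are $\OO$ and $\varpi^{-1}\OO$. Hence $G$ preserves $\OO^\times$, which has density $2/3$ or $1/3$ in $T\setminus2T$.

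Let $U$ be the closure of $\langle u\rangle$. The elements $u$, $-1$, $-u^2=1-2(D+t\varpi)$, and $5$ differ from 1 by elements of $\varpi$-adic valuation $1,2,3,4$. Repeated squares of the last two give all higher valuations, so $\OO^\times=\Z_2^\times U$. Therefore $Gv=\Phi U$, where $\Phi=Gv\cap\Z_2^\times$ is a closed subgroup containing $-1$. If $[\Z_2^\times:\Phi]\leq4$, then $\delta(v)\geq1/12$ and Lemma~\ref{Criterion}(a) applies.

Otherwise $\Phi\subseteq\pm1+32\Z_2$, so all norms on $Gv$ are $\pm1$ modulo 64. Hence
\[
\Nm(gz)\equiv\pm\Nm(z)\pmod{64}\qquad\text{for all }g\in\Phi G\text{ and }z\in\OO^\times.
\]
Multiplying an element of $G$ of determinant 3 by an element of $\Phi U$, we obtain $g\in\Phi G$ with $g(1)=1$ and $g(\varpi)=\beta+\epsilon\varpi$. Here $\beta$ is even and $\epsilon=\det g\equiv\pm3\pmod{64}$. Taking $z=1\pm\varpi$ gives
\[
(1\pm\beta)^2-\epsilon^2D\equiv1-D\pmod{64},
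\]
the sign on the right being determined modulo 8. Subtracting the two congruences shows that $16\mid\beta$. Then $8D\equiv0\pmod{32}$, which is false.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{X1Thm}}
Let $x\in X_1(\ell^n)$ be isolated, with $j(x)=j(E)$ for a non-CM curve $E/\Q$. Then $x=x_n$ for some $v$, and $x$ does not move. By Theorem~\ref{IrredThm}, $E$ has a rational $\ell$-isogeny. Propositions~\ref{LargeProp}, \ref{ThreeProp}, and~\ref{TwoPropB} give $\ell=37$, so $j(x)$ is $-7\cdot11^3$ or $-7\cdot137^3\cdot2083^3$ by Theorem~\ref{Inputs}(a).

The converse was known before \cite{BE}. These two values lie under isolated points of degrees 6 and 18 on $X_1(37)$, by \cite[Theorem 2]{Algorithm} and the appendix to that paper by Derickx and van Hoeij. For CM values we recall the standard argument; compare \cite[Theorem 7.1]{BELOV}. Let $E/\Q$ have CM, and let $\ell$ be a large prime that splits in the CM field. The kernel of a prime above $\ell$ gives a point of degree at most 2 on $X_0(\ell)$, and so a point of degree at most $\ell-1$ on $X_1(\ell)$. These curves have gonality at least $7\mu/800$ \cite{Abramovich}, where $\mu=\ell+1$ and $\mu=(\ell^2-1)/2$, respectively. A curve of gonality greater than $2d$ has only finitely many points of degree at most $d$ \cite{Frey}. So both points are isolated once $\ell$ is large enough.\qed

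\section{Proof of Theorem \ref{X0Thm}}
Let $y\in X_0(\ell^n)$ be isolated, with $j(y)=j(E)$ for a non-CM curve $E/\Q$. By Theorem~\ref{IrredThm} and Propositions~\ref{LargeProp}, \ref{ThreeProp}, and~\ref{TwoPropB}, $E$ has a rational $\ell$-isogeny and $\ell\in\{11,17,37\}$. So $j(y)$ is in the table, by Theorem~\ref{Inputs}(a). Conversely, each entry comes from a point of the finite set $X_0(\ell)(\Q)$, and such a point is isolated. The CM values were treated in the previous section.\qed

\end{document}
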